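\documentclass[12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}
\usepackage[round]{natbib}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\EFO}{\textsf{EF1}}
\newcommand{\EFL}{\textsf{EFL}}
\newcommand{\EFX}{\textsf{EFX}}
\newcommand{\MMS}{\textsf{MMS}}

\title[Who Would Object?]{Who Would Object? Fair Pure Nash Equilibria for Indivisible Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Agents who divide indivisible goods without money often gain by misreporting their values. Can a mechanism always have a pure Nash equilibrium and be fair, by the true values, at all of its pure equilibria? For three or more agents with additive values, it has been open whether this is possible for any guarantee stronger than envy-freeness up to one good (\EFO), or for any constant fraction of the maximin share. We show that both are possible. Every algorithm that gives each agent a fraction $\rho$ of her maximin share can be changed, only at profiles where someone bids on a single good, so that equilibria always exist and all of them give a fraction $\rho-\varepsilon$. The change preserves polynomial running time, and an agent who bids truthfully obtains the same guarantee whatever the others do. For $\rho=2/3$, every equilibrium can also be made envy-free up to one less-preferred good, which strengthens \EFO. Envy-freeness up to any good can be guaranteed in equilibrium exactly when such allocations always exist, whereas no approximation of Nash welfare can be guaranteed.
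\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\begin{flushright}\small
\begin{minipage}{0.55\textwidth}\raggedright
\emph{Agree with thine adversary quickly, whiles thou art in the way with him.}\par\smallskip
\hfill--- Matthew 5:25 (King James Version)
\end{minipage}
\end{flushright}
\medskip

Relatives who divide an estate usually know one another's tastes, and they have little reason to be candid about their own. If the goods can be neither split nor sold, no fair procedure can make candor their best policy. Already with two agents, no deterministic truthful mechanism that allocates every good is envy-free up to one good (\EFO) or secures a constant fraction of the maximin share \citep{ABCM17}. The maximin share is the value that an agent can ensure by dividing the goods into as many bundles as there are agents and taking the worst.

\citet{ABFLLR24} therefore proposed a weaker goal. Agents may bid as they like, but a pure Nash equilibrium must always exist, and every such equilibrium must be fair by the true values. For two agents they obtained the full maximin share. For more agents they observed that no constant-factor approximation algorithm for the maximin share is known to have equilibria. The survey of \citet[Open Problem~10]{Survey23} asks whether any guarantee stronger than \EFO\ is possible. Both questions were posed when all equilibria of round-robin were thought to be \EFO. That claim has since been withdrawn, and the corrected guarantees are $1/2$-\EFO\ and proportionality up to one good \citep{AABFLR26}.

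An example shows what is at stake. Ann, Ben and Cleo inherit two paintings and three chairs. Each values a painting at $6$ and a chair at $2$, so each has a maximin share of $6$. Under round-robin, Ann and Ben take a painting and a chair each, and Cleo is left with one chair. No one gains by bidding differently, so this is an equilibrium in which Cleo receives a third of her share.

Now let the heirs settle before any algorithm is run. A settlement names an allocation and, for each heir, a price for every good. They might give a painting each to Ann and Ben and the chairs to Cleo, with their values as prices. An heir who alone refuses to sign may take any bundle that costs no more than the one offered to her, so here no one gains by refusing. Ann and Ben might instead offer Cleo a poor bundle at prices that leave her nothing better to buy. She can then submit her values, and if her budget cannot buy her an adequate bundle, she receives everything. We call the resulting procedure the \emph{settlement mechanism}.

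\begin{table}[t]
\centering\small
\begin{tabular}{llll}
\toprule
Mechanism & Agents & Envy & Fraction of maximin share\\
\midrule
Round-robin & $n\ge3$ & $1/2$-\EFO & at most $1/n$\\
Settlement, Corollary~\ref{cor:numbers} & $n\ge3$ & & $7/9-\varepsilon$\\
Settlement, Corollary~\ref{cor:numbers} & $n$ large & & $1-\varepsilon$\\
Settlement, Theorem~\ref{thm:envy} & $n\ge3$ & \EFL & $2/3-\varepsilon$\\
Settlement, Theorem~\ref{thm:stronger} & $n=3$ & \EFX & \\
\bottomrule
\end{tabular}
\caption{Guarantees that hold at every pure equilibrium. All these mechanisms run in polynomial time and always have a pure equilibrium. The share bound for round-robin comes from the example with $n-1$ paintings worth $n$ and $n$ chairs worth $1$. \EFL\ and \EFX\ each imply \EFO.}\label{tab:intro}
\end{table}

Our first result is that strategic play costs nothing in terms of maximin shares. Any algorithm with ratio $\rho$ can serve as the fallback of a settlement mechanism that always has an equilibrium and attains $\rho$ at all its equilibria (Theorem~\ref{thm:shares}). Keeping the running time polynomial costs an arbitrarily small $\varepsilon$. The mechanism is itself an approximation algorithm, since it gives every agent her share according to her bid at every profile.

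Our second result adds a bound on envy. With $\rho=2/3$, every equilibrium can also be made envy-free up to one less-preferred good, or \EFL\ (Theorem~\ref{thm:envy}). The ratio $2/3$ is the best that we know to be compatible with \EFO\ for every number of agents, even without incentives \citep{AR25}. The difficulty lies in the equilibria at which no settlement is reached. We control them with a combinatorial fact: an agent who cannot do better while leaving the others two thirds of their shares has almost no envy (Proposition~\ref{prop:key}).

Our last results concern stronger requirements. Envy-freeness up to any good (\EFX) can be guaranteed in equilibrium whenever it is always feasible, and \EFO\ can be combined with efficiency (Theorem~\ref{thm:stronger}). No fraction of the maximum Nash welfare can be guaranteed (Proposition~\ref{prop:nash}). Table~\ref{tab:intro} summarizes the guarantees on envy and shares.

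The division into agreement, lone dissent and open dispute comes from the canonical mechanism of \citet{Maskin99}. As there, equilibrium bids are coded messages rather than values. The canonical mechanism lets a deviator in a dispute choose any outcome. Ours must leave everyone her share, which is why Proposition~\ref{prop:key} is needed. For the existence of equilibria we use the self-maximizing shares of \citet{BF22} and \citet{Feige25}.

Section~\ref{sec:model} gives the model. Section~\ref{sec:mechanism} defines the mechanism and establishes its guarantees, and Section~\ref{sec:stronger} turns to stronger requirements. Section~\ref{sec:lit} reviews earlier work, and Section~\ref{sec:conclusion} concludes.

\section{Model}\label{sec:model}

\subsection{Agents and goods}

A set $N=\{1,\dots,n\}$ of $n\ge3$ \emph{agents} divides a finite set $M$ of \emph{goods}. A \emph{valuation} $w$ assigns a nonnegative rational number to each good, and $w(S)=\sum_{g\in S}w(g)$. An \emph{instance} is a profile $v=(v_1,\dots,v_n)$ of valuations in which every agent values some good.\footnote{Excluding agents who value nothing matters only for our results on envy and efficiency. Theorem~\ref{thm:shares} holds without it.} An \emph{allocation} $A=(A_1,\dots,A_n)$ is a partition of $M$ into possibly empty \emph{bundles}. We write $S-g$ for $S\setminus\{g\}$.

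\subsection{Shares and envy}

The \emph{maximin share} of a valuation $w$ is
\[
\mu(w)=\max_{A}\ \min_{j\in N} w(A_j),
\]
where $A$ ranges over allocations \citep{Budish11}. We use four requirements on an allocation $A$ at a profile $v$.

\begin{description}[leftmargin=1.6em,style=nextline]
\item[$\rho$-\MMS\ (approximate maximin share)] $v_i(A_i)\ge\rho\,\mu(v_i)$ for all $i$.
\item[\EFO\ (envy-freeness up to one good)] For all $i,j$ with $A_j\ne\emptyset$, some $g\in A_j$ has $v_i(A_i)\ge v_i(A_j-g)$.
\item[\EFL\ (envy-freeness up to one less-preferred good)] For all $i,j$ with $|A_j|\ge2$, some $g\in A_j$ has both $v_i(A_i)\ge v_i(A_j-g)$ and $v_i(A_i)\ge v_i(g)$.
\item[\EFX\ (envy-freeness up to any good)] $v_i(A_i)\ge v_i(A_j-g)$ for all $i,j$ and all $g\in A_j$.
\end{description}

\EFL\ was introduced by \citet{BBKN18}, and we use the version in \citet{Feige25}. \EFX\ implies \EFL, which implies \EFO. The round-robin allocation in the introduction is \EFO\ but not \EFL.

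\subsection{Mechanisms}

Each agent submits a \emph{bid}, which may be any valuation. A \emph{mechanism} $f$ maps bid profiles $b=(b_1,\dots,b_n)$ to allocations. An \emph{equilibrium} of an instance $v$ is a profile $b$ such that
\[
v_i(f_i(b))\ge v_i(f_i(b_i',b_{-i}))\qquad\text{for all agents $i$ and bids $b_i'$.}
\]
A mechanism \emph{guarantees a requirement in equilibrium} if every instance $v$ has an equilibrium, and $f(b)$ satisfies the requirement at $v$ for every equilibrium $b$ of $v$. It is \emph{$\rho$-\MMS\ on bids} if $f(b)$ is $\rho$-\MMS\ at $b$ for every profile $b$.

If a mechanism is $\rho$-\MMS\ on bids, each agent can secure $\rho\,\mu(v_i)$ by bidding truthfully. All its equilibria are therefore $\rho$-\MMS, as \citet{ABFLLR24} note, and the issue is whether there are any.

\section{The settlement mechanism}\label{sec:mechanism}

\subsection{Proposals and plans}

The mechanism has four parameters: a ratio $\rho\in[0,1]$, a \emph{fallback} mechanism $F$ that is $\rho$-\MMS\ on bids, an accuracy $\delta\in[0,1)$, and a \emph{test} described below.

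For each bid $b_i$, the mechanism computes a number $\tilde\mu(b_i)$ between $(1-\delta)\mu(b_i)$ and $\mu(b_i)$, and sets the \emph{threshold}
\[
\tau(b_i)=(1-\delta)\,\rho\,\tilde\mu(b_i).
\]
A set $S$ is \emph{acceptable} to agent $i$ if $b_i(S)\ge\tau(b_i)$. A bid with exactly one positive entry has maximin share zero, so it entitles the bidder to nothing. We use such bids to carry two kinds of messages.

A \emph{proposal} is a pair $(A,p)$ that passes the test, where $A$ is an allocation and $p=(p_1,\dots,p_n)$ is a profile of valuations, read as personal prices. Under this proposal, a set $S$ is \emph{affordable} for $i$ if $p_i(S)\le p_i(A_i)$. A \emph{plan} is an allocation together with a positive integer, its \emph{priority}. Fix an encoding of proposals and plans by distinct positive integers, computable in polynomial time in both directions. An agent \emph{sends} a message if her bid has exactly one positive entry and that entry is the code of the message.

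The outcome at a bid profile $b$ is determined by three cases.

\begin{description}[leftmargin=1.6em,style=nextline]
\item[Agreement] If all agents send the same proposal $(A,p)$, the outcome is $A$.
\item[Dissent] Suppose that all agents except $i$ send the same proposal $(A,p)$ and that $i$ does not send it. If the set of goods on which $i$ bids a positive amount is affordable for her, she receives that set. Otherwise the mechanism finds an affordable set $B$ whose $b_i$-value is at least $1-\delta$ times that of every affordable set. She receives $B$ if it is acceptable to her, and $M$ if it is not. All remaining goods go to agent $i+1$, with indices taken modulo $n$.
\item[Dispute] In all other cases, consider the plan with the highest priority, breaking ties by the sender's index. If it gives every agent an acceptable bundle, its allocation is the outcome. If it does not, or if no plan is sent, the outcome is $F(b)$.
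\end{description}

Since $n\ge3$, at most one proposal can have $n-1$ senders, so the mechanism is well defined. For fixed $\delta>0$, the number $\tilde\mu$ can be computed in polynomial time by the approximation scheme of \citet{Woeginger97}, and the set $B$ by the knapsack scheme of \citet{IK75}. The mechanism then runs in polynomial time whenever $F$ and the test do.

\subsection{Maximin shares}

A settlement is stable if no agent's budget can be exposed as inadequate. Say that an allocation $A$ \emph{covers $\rho$} at $v$ if, for every agent $i$ and every valuation $w$, some set $T$ satisfies
\[
v_i(T)\le v_i(A_i)\qquad\text{and}\qquad w(T)\ge\rho\,\mu(w).
\]

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*),nosep]
\item At every bid profile, every agent receives an acceptable bundle.
\item If $A$ covers $\rho$ at $v$ and $(A,v)$ passes the test, then a profile at which everyone sends $(A,v)$ is an equilibrium of $v$.
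\end{enumerate}
\end{lemma}

\begin{proof}
(a) An agent who sends a proposal has threshold zero. A dissenter receives everything she bids on, or an acceptable set $B$, or $M$. In a dispute, a plan is used only if all its bundles are acceptable, and $F$ gives each agent $i$ at least $\rho\,\mu(b_i)\ge\tau(b_i)$.

(b) A deviation by $i$ either leaves the agreement in place or makes her a dissenter with some bid $w$. Since $A$ covers $\rho$, some affordable set has $w$-value at least $\rho\,\mu(w)$. If the mechanism computes $B$, then $w(B)\ge(1-\delta)\rho\,\mu(w)\ge\tau(w)$, so $B$ is acceptable. She therefore receives an affordable set, whose true value is at most $v_i(A_i)$.
\end{proof}

\begin{theorem}\label{thm:shares}
Let $F$ be $\rho$-\MMS\ on bids, and let $\varepsilon\in(0,1)$. There is a mechanism $f$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $f(b)=F(b)$ unless some bid has exactly one positive entry.
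\item $f$ is $(\rho-\varepsilon)$-\MMS\ on bids.
\item $f$ guarantees $(\rho-\varepsilon)$-\MMS\ in equilibrium.
\item For fixed $\varepsilon$, $f$ runs in polynomial time if $F$ does.
\end{enumerate}
Without (d), the statement also holds for $\varepsilon=0$.
\end{theorem}

\begin{proof}
Take the settlement mechanism with $\delta=\varepsilon/2$ and the test that every pair passes. Parts (a) and (d) follow from the definition. Part (b) follows from Lemma~\ref{lem:basic}(a), because $\tau(b_i)\ge(1-\delta)^2\rho\,\mu(b_i)\ge(\rho-\varepsilon)\mu(b_i)$. Every equilibrium is then $(\rho-\varepsilon)$-\MMS. By Lemma~\ref{lem:cover} in Appendix~\ref{app:aux}, every instance has an allocation that covers $\rho$, so Lemma~\ref{lem:basic}(b) supplies an equilibrium.
\end{proof}

The best ratio that can be guaranteed in equilibrium is thus the best ratio for which allocations always exist. By part (b), every mixed or correlated equilibrium also gives each agent $(\rho-\varepsilon)\mu(v_i)$ in expectation.

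For every fixed $\varepsilon>0$, a $(7/9-\varepsilon)$-\MMS\ allocation can be computed in polynomial time \citep{HZ25}, and so can a $(1-\varepsilon)$-\MMS\ allocation once $n$ is large enough \citep{LLTWZ26}. Using these algorithms as fallbacks gives the following.

\begin{corollary}\label{cor:numbers}
For every fixed $\varepsilon>0$, some polynomial-time mechanism guarantees $(7/9-\varepsilon)$-\MMS\ in equilibrium for all $n\ge3$, and some polynomial-time mechanism guarantees $(1-\varepsilon)$-\MMS\ in equilibrium for all sufficiently large $n$.
\end{corollary}

\subsection{Envy}

Truthful bidding protects an agent's share, but it does not limit her envy when she bids something else. Bounding envy at all equilibria needs a separate argument, and here the plans come into play.

\begin{theorem}\label{thm:envy}
Let $F$ be $2/3$-\MMS\ on bids, and let $\varepsilon\in(0,1)$. There is a mechanism that has properties (a)--(d) of Theorem~\ref{thm:shares} for $\rho=2/3$ and also guarantees \EFL\ in equilibrium. Without (d), the statement also holds for $\varepsilon=0$.
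\end{theorem}

A polynomial-time choice of $F$ is the algorithm of \citet{BK20}. For the test, we require $A$ to be \EFL\ at the prices $p$. At an agreement, each agent can then afford the sets with which \EFL\ compares her bundle, so in equilibrium she does not prefer them. A dissent is never an equilibrium, because it leaves some agent empty-handed.

Disputes remain. Fix an agent $i$ and the others' bids, and let
\[
H=\{k\ne i:\ \tau(b_k)>0\}.
\]
Call a set $T$ \emph{available} to $i$ if the agents in $H$ can be given disjoint acceptable subsets of $M\setminus T$. In a dispute, $i$ can obtain a superset of any available set by sending a plan with the highest priority.

\begin{proposition}\label{prop:key}
Suppose that $\tau(b_k)\le\frac23\mu(b_k)$ for all $k\in H$. Let $A$ be an allocation that gives every agent in $H$ an acceptable bundle, and suppose that $v_i(A_i)\ge v_i(T)$ for every set $T$ available to $i$. Then
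\begin{enumerate}[label=(\alph*),nosep]
\item $v_i(A_i)\ge v_i(g)$ for every good $g$;
\item $v_i(A_i)\ge v_i(A_j-g)$ for every agent $j$ and every $g\in A_j$ with $v_i(g)>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:serve} in Appendix~\ref{app:aux}. It says that a group $G\subseteq H$ can still be given disjoint acceptable sets after the removal of at most $n-|G|$ sets, each of which is a single good or is unacceptable to all of $G$. With $G=H$, it shows that every single good is available, which proves (a).

For (b), consider all ways of giving each $k\in H$ an acceptable set $X_k$ so that these sets lie in distinct bundles among $(A_\ell)_{\ell\in H}$. One way is $X_k=A_k$. Choose a way that uses the fewest goods. The set $M\setminus\bigcup_kX_k$ is available and contains $A_i$. Hence $v_i$ is zero on every good outside $A_i\cup\bigcup_kX_k$.

Let $j\ne i$ and $g\in A_j$ with $v_i(g)>0$. Then $g\in X_k$ for the unique $k$ with $X_k\subseteq A_j$, and
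\[
v_i(A_j-g)=v_i(T),\qquad\text{where }T=X_k-g.
\]
It suffices to show that $T$ is available.

Draw an arrow from $\ell$ to $\ell'$ in $H$ when $X_{\ell'}$ is acceptable to $\ell$. Let $G$ consist of $k$ and all agents reachable from $k$. By construction, no set $X_\ell$ with $\ell\in H\setminus G$ is acceptable to a member of $G$. Neither is $T$. Otherwise there would be a simple path $k=k_0,k_1,\dots,k_s$, possibly with $s=0$, such that $T$ is acceptable to $k_s$. Giving $X_{k_{t+1}}$ to $k_t$ for each $t<s$, and $T$ to $k_s$, would then use one good fewer.

Now remove $T$ and the sets $X_\ell$ with $\ell\in H\setminus G$. These are $|H|-|G|+1\le n-|G|$ sets, all unacceptable to every member of $G$. By Lemma~\ref{lem:serve}, the members of $G$ can be given disjoint acceptable sets from the remaining goods. The other members of $H$ keep their sets, so $T$ is available.
\end{proof}

The proposition assumes nothing about $A$ beyond acceptability, which is why the fallback can be arbitrary. Appendix~\ref{app:proofs} completes the proof of Theorem~\ref{thm:envy}.

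\section{Stronger requirements}\label{sec:stronger}

With $\rho=0$, every plan is acceptable, and the settlement mechanism reduces to a version of Maskin's. Other tests then give other guarantees. Call an allocation \emph{efficient} if no different allocation is strictly preferred by every agent whose bundle changes. When no agent is indifferent between two distinct bundles, this is Pareto optimality.

\begin{theorem}\label{thm:stronger}
\begin{enumerate}[label=(\alph*),nosep]
\item For given $n$ and $M$, some mechanism guarantees \EFX\ in equilibrium if and only if every instance has an \EFX\ allocation. The mechanism can be taken to run in polynomial time.
\item Some polynomial-time mechanism guarantees \EFO\ and efficiency in equilibrium.
\end{enumerate}
\end{theorem}

Every instance with three agents has an \EFX\ allocation \citep{CGM20}, so part (a) applies to $n=3$. For larger $n$, guaranteeing \EFX\ in equilibrium is exactly as hard as the open problem of its existence. The mechanisms only verify proposals, and finding an equilibrium may be much harder than running them.

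Not every feasible requirement survives strategic play. The \emph{Nash welfare} of an allocation is $\big(\prod_iv_i(A_i)\big)^{1/n}$.

\begin{proposition}\label{prop:nash}
Let $|M|=n$ and $\alpha>0$. No mechanism guarantees a fraction $\alpha$ of the maximum Nash welfare in equilibrium.
\end{proposition}

\section{Related literature}\label{sec:lit}

\citet{AGW17} show that round-robin has a pure equilibrium when agents rank goods strictly, and \citet{ABFLLR24} extend this to all additive valuations. The latter also give a two-agent mechanism whose equilibria all provide the full maximin share. \citet{AABFLR26} show that equilibria of round-robin need not be \EFO, although they are $1/2$-\EFO. \citet{ABR26} prove that a best response secures $n/(2n-1)$ of the maximin share under two variants of envy-cycle elimination. That bound constrains whatever equilibria exist but does not by itself produce one.

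Our design belongs to Nash implementation \citep{Maskin99}. Theorem~\ref{thm:stronger} applies Maskin's construction with tests that can be checked quickly, and Proposition~\ref{prop:nash} uses the argument behind his monotonicity condition. \citet{Thomson05} implements envy-free divisions of divisible goods by a simpler game. Choosing among plans by priority is an integer game, a device criticized by \citet{Jackson92}. In Theorems~\ref{thm:shares} and~\ref{thm:envy}, the share guarantee does not depend on how that game is played.

\citet{BF22} show that every feasible share is dominated by a feasible share that is \emph{self-maximizing}, meaning that truthful reporting maximizes the value an agent is promised. Lemma~\ref{lem:cover} is their argument. They use it for agents who judge a report by its worst case, and we use it to construct equilibria. \citet{AR25} show that \EFO\ is compatible with $2/3$-\MMS, and \citet{Feige25} strengthens this to \EFL\ together with a self-maximizing share. Lemma~\ref{lem:efl} follows from Feige's results. Lemmas~\ref{lem:residual}--\ref{lem:serve} are the lone-divider method of \citet{Kuhn67} as used by \citet{KPW18}; see also \citet{AHSH22}. We prove all these lemmas for completeness. The minimal sets and paths in the proof of Proposition~\ref{prop:key} adapt ideas of \citet{LMMS04} and \citet{CKMS21}.

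\section{Conclusion}\label{sec:conclusion}

For any number of agents from three upward, a polynomial-time mechanism can always have a pure equilibrium and can ensure, at all of them, both a constant fraction of the maximin share and a bound on envy stronger than \EFO. For shares alone, nothing is lost relative to the best allocations that exist. It is enough to let the agents settle before an algorithm is run, provided that any one of them can contest an inadequate offer.

Three questions remain. The first is whether coded bids can be avoided. We have not shown that any existing approximation algorithm has equilibria without modification, and our equilibria require the agents to coordinate on a proposal. The second is whether Theorem~\ref{thm:envy} extends beyond $2/3$, the ratio at which our proof of Proposition~\ref{prop:key} stops. The third is whether some mechanism with the guarantees of Theorem~\ref{thm:envy} can also be \EFO\ with respect to the bids at every profile.

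\appendix

\section{Auxiliary results}\label{app:aux}

\begin{lemma}\label{lem:residual}
Let $w$ be a valuation, let $t>0$, and let $P_1,\dots,P_q$ be disjoint sets, each worth at least $3t/2$. After the removal of $r<q$ sets, each worth less than $t$, the remaining goods contain $q-r$ disjoint sets, each worth at least $t$.
\end{lemma}

\begin{proof}
The case $r=0$ is immediate, so let $r\ge1$. Suppose that $x$ of the sets $P_j$ lose more than $t/2$ but at most $t$, and that $y$ of them lose more than $t$. The total loss is less than $rt$, so $y+x/2<r$ and hence $y+\lceil x/2\rceil\le r$. Each of the other $q-x-y$ sets retains at least $t$. The $x$ sets retain at least $t/2$ each and can be merged in pairs. This gives $q-y-\lceil x/2\rceil\ge q-r$ sets worth at least $t$.
\end{proof}

\begin{lemma}\label{lem:matching}
Consider a bipartite graph between $u\ge1$ agents and $u$ sets, in which every set has a neighbor. There is a nonempty matching such that no unmatched agent is adjacent to a matched set.
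\end{lemma}

\begin{proof}
Write $\Gamma(\mathcal Q)$ for the neighbors of a family $\mathcal Q$ of sets. The family of all $u$ sets satisfies $|\Gamma(\mathcal Q)|\le|\mathcal Q|$. Take a minimal nonempty family $\mathcal Q$ with this property. Every nonempty proper subfamily has more neighbors than members, and every set has a neighbor, so $|\Gamma(\mathcal Q)|=|\mathcal Q|$. By Hall's theorem, $\mathcal Q$ can be matched perfectly with $\Gamma(\mathcal Q)$.
\end{proof}

\begin{lemma}\label{lem:serve}
Let $G$ be a set of agents with $0<\tau(b_k)\le\frac23\mu(b_k)$ for all $k\in G$. Remove $r\le n-|G|$ sets, each of which is a single good or is unacceptable to every member of $G$. Then the members of $G$ can be given disjoint acceptable sets from the remaining goods.
\end{lemma}

\begin{proof}
We use induction on $|G|$, the case $G=\emptyset$ being trivial. Fix $k\in G$ and let $t=\tau(b_k)$. Her maximin partition has $n$ parts, each worth at least $3t/2$ under $b_k$. If $r_1$ of the removed sets are single goods, at least $n-r_1$ parts avoid them. Apply Lemma~\ref{lem:residual} to these parts and the other $r-r_1$ removed sets. This gives $n-r\ge|G|$ disjoint remaining sets that are acceptable to $k$.

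Keep $|G|$ of them, join each to the members of $G$ who find it acceptable, and take the matching of Lemma~\ref{lem:matching}. The matched sets are unacceptable to every unmatched agent. Adding them to the removed sets and deleting the matched agents from $G$ leaves $r+|G|$ unchanged, so the induction hypothesis applies.
\end{proof}

For the next two lemmas, fix $\rho$ and an instance $v$, and define
\[
c_i(w)=\min\{v_i(T):\ w(T)\ge\rho\,\mu(w)\}.
\]
The minimum is over a nonempty family, since $T=M$ qualifies. The function $c_i$ takes finitely many values, so it has a maximum $s_i$, attained at some valuation $w_i$. An allocation $A$ covers $\rho$ at $v$ exactly when $v_i(A_i)\ge s_i$ for all $i$.

\begin{lemma}\label{lem:cover}
If some mechanism $F$ is $\rho$-\MMS\ on bids, then every instance has an allocation that covers $\rho$.
\end{lemma}

\begin{proof}
Let $A=F(w_1,\dots,w_n)$. Then $w_i(A_i)\ge\rho\,\mu(w_i)$, so $v_i(A_i)\ge c_i(w_i)=s_i$ for every $i$.
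\end{proof}

\begin{lemma}\label{lem:efl}
Every instance has an \EFL\ allocation that covers $2/3$.
\end{lemma}

\begin{proof}
Let $\rho=2/3$, and call a set $T$ \emph{sufficient} for $i$ if $v_i(T)\ge s_i$. Every set with $w_i(T)\ge\frac23\mu(w_i)$ is sufficient for $i$. If $s_i>0$, then $\mu(w_i)>0$, and Lemma~\ref{lem:residual} applies to $w_i$ with $t=\frac23\mu(w_i)$. Hence, after the removal of $r<n$ sets that are insufficient for $i$, the remaining goods contain $n-r$ disjoint sets that are sufficient for her.

\smallskip\noindent\emph{Step 1: a partial allocation.} We maintain a set of \emph{served} agents who hold disjoint bundles, such that
\begin{enumerate}[label=(\roman*),nosep]
\item every served agent's bundle is sufficient for her;
\item no held bundle is sufficient for an unserved agent;
\item no served agent strictly prefers a proper subset of a held bundle to her own bundle.
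\end{enumerate}
Initially the served agents are those with $s_i=0$, and they hold empty bundles.

Suppose that $u\ge1$ agents are unserved. By (ii) and the observation above, the free goods contain $u$ disjoint sets that are sufficient for one of these agents. Shrink each set to a minimal subset that is sufficient for some unserved agent. There are two cases.

First, suppose that some served agent strictly prefers a proper subset of a shrunken set to her bundle. Among all such pairs of an agent and a subset, choose one whose subset $S$ is smallest. She takes $S$ and frees her old bundle. Her value rises, so (i) holds. The minimality of the shrunken set gives (ii), and the choice of $S$ gives (iii).

Otherwise, apply Lemma~\ref{lem:matching} to the unserved agents and the shrunken sets, with sufficiency as adjacency, and serve the matched agents. Conditions (i) and (ii) follow from the lemma. Condition (iii) holds for the previously served agents by the assumption of this case. It holds for a newly served agent because every proper subset of a held bundle is insufficient for her, by (ii) or by minimality.

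Each round either serves more agents or raises a served agent's value without lowering another's. The process therefore ends with everyone served.

\smallskip\noindent\emph{Step 2: completion.} While some agent strictly prefers a free good to her bundle, she takes that good and frees her bundle. This preserves (i) and (iii), and it ends because values rise. Afterwards no agent prefers a free good to her bundle.

Now add the free goods one at a time, as in \citet{LMMS04}. Before each addition, rotate bundles along envy cycles until some bundle is envied by no one, and add the good to that bundle. No agent's value ever falls, so the final allocation $A$ covers $2/3$.

Let $|A_j|\ge2$. If no good was added to this bundle, take any $g\in A_j$. Both $\{g\}$ and $A_j-g$ are proper subsets of it, so (iii) gives the two inequalities in \EFL. Otherwise let $g$ be the last good added. No one envied $A_j-g$ at that time, and no one prefers $g$ to her bundle. Thus $A$ is \EFL.
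\end{proof}

\section{Proofs of the results in the text}\label{app:proofs}

\begin{lemma}\label{lem:cases}
Let $\rho\le2/3$, let the test be arbitrary, and let $b$ be an equilibrium of an instance $v$ with outcome $A$. Then one of the following holds.
\begin{enumerate}[label=(\alph*),nosep]
\item The profile $b$ is an agreement on a proposal $(A,p)$, and $v_i(A_i)\ge v_i(S)$ for every agent $i$ and every set $S$ affordable for $i$.
\item The profile $b$ is a dispute, and $v_i(A_i)\ge v_i(T)$ for every agent $i$ and every set $T$ available to $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $b$ is an agreement and that $S$ is affordable for $i$. By bidding $1/2$ on each good in $S$ and zero elsewhere, $i$ becomes a dissenter and receives $S$. This gives (a).

Suppose that $b$ is a dispute and that $T$ is available to $i$. Let her send a plan, with a priority above all others, that gives the agents in $H$ disjoint acceptable subsets of $M\setminus T$ and gives her everything else. The other agents do not all send the same proposal, so the new profile is again a dispute. Every agent outside $H$, now including $i$, has threshold zero. The plan is therefore used, and she receives a superset of $T$. This gives (b).

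Finally, suppose that $b$ is a dissent by agent $d$. Since $n\ge3$, agent $i=d+2$ receives nothing. Let $g$ be a good that she values. By Lemma~\ref{lem:serve}, the set $\{g\}$ is available to her. Let her send a plan as in the previous paragraph, with $T=\{g\}$. Only $n-2$ agents now send the old proposal, and only $d$ can be sending another, so the new profile is a dispute. She receives $g$, which contradicts equilibrium.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:envy}]
Take the settlement mechanism with $\rho=2/3$ and $\delta=\varepsilon/2$, and let $(A,p)$ pass the test when $A$ is \EFL\ at $p$. The test runs in polynomial time. Properties (a), (b) and (d) of Theorem~\ref{thm:shares} hold as before, and so every equilibrium is $(2/3-\varepsilon)$-\MMS. Lemma~\ref{lem:efl} gives an allocation $A$ that covers $2/3$ and for which $(A,v)$ passes the test. By Lemma~\ref{lem:basic}(b), an equilibrium exists.

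Let $A$ now be the outcome of any equilibrium, and fix $i$ and $j$ with $|A_j|\ge2$. In case (a) of Lemma~\ref{lem:cases}, the test provides a good $g\in A_j$ such that $\{g\}$ and $A_j-g$ are affordable for $i$. She therefore prefers neither to $A_i$.

In case (b), every bundle is acceptable to its holder by Lemma~\ref{lem:basic}(a), so Proposition~\ref{prop:key} applies. If $v_i(A_j)=0$, any $g\in A_j$ satisfies the two inequalities in \EFL. Otherwise any $g\in A_j$ with $v_i(g)>0$ does.
\end{proof}

\begin{remark}
Suppose that proposals may leave goods unallocated, and use \EFX\ at $p$ as the test. Step~1 of Lemma~\ref{lem:efl} then supplies an equilibrium. The same proof shows that, for every $n\ge3$, all equilibria are $(2/3-\varepsilon)$-\MMS\ and envy-free up to any positively valued good.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:stronger}]
Let $\rho=0$ and $\delta=1/2$, with round-robin as the fallback. Every allocation covers $0$, so an equilibrium exists whenever some proposal $(A,p)$ has each $p_i$ equal to a positive multiple of $v_i$. The proof of Lemma~\ref{lem:basic}(b) applies unchanged, because rescaling $p_i$ does not alter what is affordable.

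In case (b) of Lemma~\ref{lem:cases}, the set $M$ is available to everyone, so every agent holds all the goods that she values. Such an allocation is envy-free and efficient. It remains to consider agreements.

(a) Necessity is immediate. For sufficiency, let $(A,p)$ pass the test when $A$ is \EFX\ at $p$. By assumption, some pair $(A,v)$ passes. At an agreement in equilibrium, every set $A_j-g$ is affordable for every agent, so $A$ is \EFX\ at $v$ by Lemma~\ref{lem:cases}(a).

(b) Let $(A,p)$ pass the test when $A$ is \EFO\ at $p$ and $p_i(g)\ge p_j(g)$ for all $i,j$ and all $g\in A_i$. By \citet{BKV18}, every instance has an \EFO\ allocation $A$ that no fractional allocation Pareto dominates. A Pareto optimal point of a polytope maximizes a linear function with strictly positive weights \citep{Isermann74}. Hence $A$ maximizes $\sum_i\lambda_iv_i(A_i)$ for some positive weights $\lambda_i$, which can be taken rational. The pair $(A,p)$ with $p_i=\lambda_iv_i$ passes the test, so an equilibrium exists.

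Now let $(A,p)$ be any agreement in equilibrium. Lemma~\ref{lem:cases}(a) gives \EFO\ at $v$. Suppose that every agent whose bundle changes strictly prefers a different allocation $A'$. None of these agents can afford her new bundle, so $\sum_ip_i(A_i')>\sum_ip_i(A_i)$. This is impossible, because $A$ gives each good to an agent with the highest price for it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:nash}]
Suppose that such a mechanism exists. Let $M=\{g_1,\dots,g_n\}$ and $v_j(g_t)=t$ for all $j$ and $t$, and take an equilibrium $b$. Its Nash welfare is positive, so every agent receives one good. Let $i$ be the agent who receives $g_1$. Since $b$ is an equilibrium, each of her deviations gives her $\emptyset$ or $\{g_1\}$.

Raise her value for $g_2$ to $K>2$. The profile $b$ is still an equilibrium, and the product of values is still $n!$. Exchanging $g_1$ and $g_2$ gives the product $K\,n!/2$. Hence $\alpha\le(2/K)^{1/n}$ for every $K>2$, a contradiction.
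\end{proof}

\end{document}
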